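\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\rl{\rightleftharpoons}

\begin{document}
\title{Steady States and Limit Cycles of Autocatalytic Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An autocatalytic core is a reaction network that can replicate all of its species, while none of its proper subnetworks can. We study cores with first-order forward reactions, reversible mass-action kinetics and degradation. Nandan, Nghe and Unterberger proved that such a core has at most one positive steady state, except for cores of Type~II with three or more catalytic loops, where they left the question open. We settle it: every core either goes extinct or has exactly one positive steady state, according to the sign of its growth rate. We then show that this steady state need not govern the dynamics. A bimolecular core with seven species can have a stable limit cycle, and a bimolecular core with three loops can have any prescribed number of them. So a single minimal replicator is never multistationary, but it can be multistable.
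\end{abstract}

\section{Introduction}
Consider two species $X$ and $Y$ that are degraded at rates $d_1,d_2$ and take part in the reactions
\[
X\rl Y,\qquad Y\rl 2X.
\]
Under \textbf{mass-action kinetics} their concentrations satisfy
\[
\begin{pmatrix}\dot x\\ \dot y\end{pmatrix}
=\begin{pmatrix}-1\\ 1\end{pmatrix}(k_1^+x-k_1^-y)
+\begin{pmatrix}2\\ -1\end{pmatrix}(k_2^+y-k_2^-x^2)
-\begin{pmatrix}d_1x\\ d_2y\end{pmatrix}.
\]
One turn of the cycle doubles $X$, and the doubling is lost if either species is removed. A network that is minimal in this sense is an \textbf{autocatalytic core}~\cite{BLN}. This one resembles a population with logistic growth. If degradation is slow, a small seed grows exponentially until the backward reaction $2X\to Y$ stops it. If degradation is fast, the seed dies out.

Here is a larger core, in which again every species is degraded:
\begin{equation}\label{eq:seven}
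U\rl C\rl U+V,\qquad V\rl Z_1\rl Z_2\rl V+W,\qquad W\rl Y\rl W+U.
\end{equation}
It consists of three catalytic loops. Each loop conserves its own material and manufactures the catalyst of the next, so growth needs all three. The backward reactions now make different species consume one another. Can this network have two positive steady states? Do its trajectories settle down?

Cores fall into five types~\cite{BLN,NNU}. Nandan, Nghe and Unterberger~\cite{NNU} proved uniqueness of the positive steady state for all of them except \emph{Type~II with three or more loops}, and left that case open. The network~\eqref{eq:seven} belongs to it. They also suggested that more complex behaviour should be sought in couplings between cores.

These questions matter for models of the origin of life, in which a large network is treated as an ecosystem and each autocatalytic cycle as one logistic population~\cite{Peng}. That picture assumes that a core has a single living state. We show that the assumption is right for steady states and wrong for attractors. Our results are as follows.

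\begin{itemize}
\item Every core has exactly one positive steady state if its growth rate is positive, and this steady state is nondegenerate. Otherwise every trajectory tends to zero (Theorem~\ref{thm:main}). This answers the question of~\cite{NNU}. The proof covers all five types and does not use the cases known before.

\item Every bimolecular core of Type~II with at least three loops, one of which has at least three species, has a stable limit cycle for an open set of rate constants (Theorem~\ref{thm:one}). This applies to~\eqref{eq:seven}.

\item For every $K$, such a core can have $K$ coexisting stable limit cycles, provided that one loop is long enough (Theorem~\ref{thm:many}).

\item Unequal degradation is not needed for instability. There is a core whose steady state can be unstable when all species are diluted at the same rate, as in a flow reactor (Theorem~\ref{thm:chemostat}).
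\end{itemize}

Sections~\ref{sec:prelim}--\ref{sec:main} treat steady states. Sections~\ref{sec:cascades} and~\ref{sec:osc} treat oscillations, and Section~\ref{sec:related} discusses other work.

\section{Preliminaries}\label{sec:prelim}
\begin{notation}
Let $S=\{1,\dots,n\}$ with $n\ge2$. Inequalities between vectors or matrices hold entrywise. For a matrix $P=(p_{ij})$ we write $p_i$ for its $i$th row, $P_T$ for its principal submatrix on $T\subseteq S$, and $\rho(P)$ for its spectral radius. We write $x^{p_i}=\prod_jx_j^{p_{ij}}$.
\end{notation}

\begin{definition}[Core]\label{def:core}
Let $P$ be an $n\times n$ matrix of nonnegative integers with zero diagonal. We identify $P$ with the network whose $i$th reaction is
\[
X_i\rl\sum_{j\in S}p_{ij}X_j .
\]
It is a \emph{core} iff $\rho(P)>1$ and $\rho(P_T)\le1$ for every nonempty $T\subsetneq S$. We put $A=P-I$, so that the rows of $A$ are the reaction vectors.
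\end{definition}

\begin{remark}
In~\cite{BLN}, a subnetwork is autocatalytic if each of its reactions has a reactant and a product in it, and some positive flux produces all its species. A core is a minimal such subnetwork. It is shown there that each species of a core is the only reactant of exactly one of its reactions. When these reactants have coefficient one, as in the diluted regime of~\cite{NNU,UN}, the stoichiometric matrix is $A^{\top}$, and the Perron--Frobenius theorem gives the conditions of Definition~\ref{def:core}. Food and waste species are held constant and absorbed into the rate constants.
\end{remark}

\begin{definition}
The \emph{graph} of $P$ has an arc $i\to j$ of weight $p_{ij}$ whenever $p_{ij}>0$.
\begin{enumerate}
\item A species $i$ is a \emph{fork} iff $\sum_jp_{ij}\ge2$.
\item A set of at least two species is \emph{strong} iff it induces a strongly connected subgraph.
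\item A set is a \emph{unit cycle} iff it induces a directed cycle with all weights equal to $1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:graph}
If $T$ is strong, all row sums of $P_T$ are at least $1$. Hence $\rho(P_T)=1$ if $T$ is a unit cycle, and $\rho(P_T)>1$ if it is not. It follows that $P$ is a core iff $S$ is strong, $S$ is not a unit cycle, and every proper strong subset is a unit cycle. In a core, every non-fork has exactly one successor. The arcs leaving non-forks form no cycle, because no arc could leave such a cycle. So following successors from any species leads to a fork.
\end{remark}

\begin{definition}
Let $k_i^+,k_i^->0$ and $d_i\ge0$ for $i\in S$. The \emph{mass-action system} of a core is the following system on $\R^n_{\ge0}$:
\begin{equation}\label{eq:ode}
\dot x=F_d(x):=A^{\top}J(x)-(d_ix_i)_{i\in S},\qquad J_i(x):=k_i^+x_i-k_i^-x^{p_i}.
\end{equation}
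A steady state $x$ is \emph{nondegenerate} iff $DF_d(x)$ is invertible. The matrix $DF_d(0)$ is irreducible with nonnegative off-diagonal entries. Its Perron eigenvalue $\lambda(d)$ is the \emph{growth rate}.
\end{definition}

\begin{remark}\label{rmk:positive}
Every negative term in the $j$th coordinate of $F_d$ contains the factor $x_j$, and every arc $i\to j$ contributes a positive multiple of $x_i$. Since $S$ is strong, every nonzero solution is strictly positive for $t>0$. In particular, $0$ is the only steady state on the boundary.
\end{remark}

The next lemma is a case of the inverse positivity of minimally semipositive matrices~\cite{JKS}; see also~\cite{Gagrani}.

\begin{lemma}\label{lem:inverse}
If $P$ is a core then $A$ is invertible and $G:=A^{-1}\ge0$.
\end{lemma}
\begin{proof}
Let $u,v>0$ be left and right Perron vectors of $P$. Suppose first that $Ah>0$. Then $(\rho(P)-1)\,u\cdot h=u\cdot Ah>0$, so $T=\{i\mid h_i>0\}$ is nonempty. For $i\in T$ we have $(P_Th_T)_i\ge(Ph)_i>h_i$. Therefore $\rho(P_T)>1$, and $T=S$.

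If only $Ah\ge0$, we apply this to $h+\epsilon v$ and let $\epsilon\downarrow0$, which gives $h\ge0$. In particular $Ah=0$ forces both $h\ge0$ and $-h\ge0$.
\end{proof}

\section{Necklaces and Triads}
We need the classification of cores from~\cite{BLN,NNU}. We state it in a form suited to our argument and include a short proof.

\begin{definition}\label{def:necklace}
A \emph{necklace} is a network whose species are divided into at least two cyclically ordered \emph{blocks}. Each block consists of consecutive species $a,a+1,\dots,e$, with \emph{head} $a$ and \emph{tail} $e$, and has a \emph{multiplicity} $m\ge1$. If $a^+$ is the head of the next block, the reactions of the block are of one of two kinds.
\begin{enumerate}
\item A \emph{single species}, with $a=e$ and $X_a\rl mX_{a^+}$.
\item A \emph{loop}, with $a<e$ and $X_a\rl X_{a+1}\rl\cdots\rl X_e\rl X_a+mX_{a^+}$.
\end{enumerate}
We require that some block is a loop or has $m\ge2$. A necklace is of \emph{Type~I} if it has no loop, and of \emph{Type~II} otherwise.
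\end{definition}

\begin{definition}
A \emph{triad} is a network made of three disjoint strands $X_{a_s}\rl\cdots\rl X_{e_s}$, $s=1,2,3$, in which $a_s=e_s$ is allowed, together with the reactions
\[
X_{e_1}\rl X_{a_2}+X_{a_3},\qquad X_{e_2}\rl X_{a_1}+mX_{a_3},\qquad X_{e_3}\rl X_{a_1}+m'X_{a_2}.
\]
Here $m=m'=0$ (\emph{Type~III}), or $m\ge1$ and $m'=0$ (\emph{Type~IV}), or $m=m'=1$ (\emph{Type~V}).
\end{definition}

\begin{example}
In a necklace, a cycle that does not stay inside one block passes through every species. So the proper strong sets are the loops, and every necklace is a core. The first network of the introduction is of Type~I. The network~\eqref{eq:seven} is of Type~II, with loops of two, three and two species.
\end{example}

\begin{lemma}\label{lem:structure}
Every core is a necklace or a triad.
\end{lemma}
\begin{proof}
Let $Z$ be a shortest cycle of the graph. It has no chords. If $Z=S$, the core is of Type~I. Otherwise $Z$ is a unit cycle by Remark~\ref{rmk:graph}.

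Take a shortest path $Q=q_1\to\dots\to q_t$ outside $Z$ such that some arc goes from $Z$ to $q_1$ and some arc goes from $q_t$ to $Z$. The set $Z\cup Q$ is strong and is not a unit cycle, so it equals $S$. Since $Q$ is shortest, all arcs from $Z$ to $Q$ end at $q_1$, all arcs from $Q$ to $Z$ start at $q_t$, and every arc inside $Q$ other than the arcs $q_i\to q_{i+1}$ points backward. A backward arc spans a proper strong interval of $Q$, which must be a unit cycle. Two different such intervals are disjoint, since otherwise their union would be a proper strong set that is not a unit cycle. So $Q$ is a sequence of loops and single species.

Call $\alpha\in Z$ an \emph{entry} if $q_t\to\alpha$, and call $\omega\in Z$ an \emph{exit} if $\omega\to q_1$. Let $[\alpha,\omega]$ be the path from $\alpha$ to $\omega$ along $Z$. The set $Q\cup[\alpha,\omega]$ is strong. So for each entry $\alpha$ and exit $\omega$, one of the following holds.
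\begin{enumerate}
\item[(a)] $[\alpha,\omega]=Z$, that is, $\alpha$ follows $\omega$ on $Z$.
\item[(b)] $[\alpha,\omega]\ne Z$ and $Q\cup[\alpha,\omega]$ is a unit cycle. Then $[\alpha,\omega]$ contains no other entry and no other exit.
\end{enumerate}
If (a) holds for all pairs, there is one entry and one exit. Then $Z$ is a loop and the core is a necklace.

Suppose that (b) holds for $(\alpha,\omega)$. Take $[\alpha,\omega]$, $Q$ and $Z\setminus[\alpha,\omega]$ as strands $1$, $2$ and $3$. Any other entry $\alpha'$ lies in strand $3$. Then $[\alpha',\omega]$ contains $\alpha$, so (a) holds for $(\alpha',\omega)$, and $\alpha'=a_3$. In the same way any other exit equals $e_3$. This gives the reactions of a triad for some $m,m'\ge0$. If both are positive, strands $2$ and $3$ form a proper strong set, so $m=m'=1$. If only one is positive, we may exchange these two strands so that it is $m$.
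\end{proof}

\section{Neutral Perturbations}\label{sec:neutral}
In this section we fix a core and a positive steady state $x$ of~\eqref{eq:ode}, and prove that $x$ is nondegenerate.

\begin{notation}
Put $J_i=J_i(x)$, $b_i=k_i^-x^{p_i}>0$ and $w_i=d_ix_i\ge0$. The steady state equation is $A^{\top}J=w$, so by Lemma~\ref{lem:inverse}
\begin{equation}\label{eq:flux}
J=G^{\top}w\ge0.
\end{equation}
For $h\in\R^n$, the derivative of the $i$th flux in the direction $(x_sh_s)_{s\in S}$ is
\begin{equation}\label{eq:j}
j_i:=J_ih_i-b_i(Ah)_i=(J_i+b_i)h_i-b_i(Ph)_i .
\end{equation}
\end{notation}

\begin{definition}
A vector $h\in\R^n$ is \emph{neutral} iff $A^{\top}j=(w_ih_i)_{i\in S}$.
\end{definition}

Thus $h$ is neutral iff $(x_ih_i)_{i\in S}$ lies in the kernel of $DF_d(x)$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $h$ be neutral.
\begin{enumerate}
\item If $h_i=\max h$ then $(Ph)_i\ge h_i$. If $h_i=\min h$ then $(Ph)_i\le h_i$.
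\item If $h\neq0$ then $h$ has both a positive and a negative entry.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $j_i=\sum_sG_{si}w_sh_s$ and $J_i=\sum_sG_{si}w_s$. Substituting in~\eqref{eq:j} gives
\[
b_i(Ah)_i=\sum_{s\in S}G_{si}w_s\,(h_i-h_s),
\]
and all the coefficients $G_{si}w_s$ are nonnegative.

2. It is enough to show that $h\ge0$ implies $h=0$. Let $\mu=\min h\ge0$. If $h_i=\mu$, then $\sum_sp_{is}h_s\le\mu$ by part~1, so $h_s=\mu$ for every successor $s$ of $i$. Since $S$ is strong, $h$ is constant. At a fork the same inequality gives $2\mu\le\mu$. Hence $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:triad}
A triad has no nonzero neutral vector.
\end{lemma}
\begin{proof}
Suppose that $h\ne0$ is neutral. Let $H=\max h>0$ and $-H'=\min h<0$. By Lemma~\ref{lem:max}, if a non-fork attains either extreme then so does its successor. So $H$ is attained at a fork, and $-H'$ is attained at another fork. This rules out Type~III.

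In Types~IV and~V, after relabelling the strands or replacing $h$ by $-h$, we may assume that $h_{e_1}=H$ and $h_{e_2}=-H'$. Lemma~\ref{lem:max} gives
\[
h_{a_2}+h_{a_3}\ge H,\qquad h_{a_1}+mh_{a_3}\le-H',
\]
where $m\ge1$. The first inequality implies $h_{a_3}\ge0$ and the second implies $h_{a_3}\le0$. Hence $h_{a_3}=0$ and $h_{a_2}=H$. The maximum now propagates along strand $2$ to $e_2$, which is a contradiction.
\end{proof}

For necklaces the maximum principle is not enough, because the signs of $h$ could alternate from one loop to the next. We exclude this by following the perturbed flux around the necklace.

\begin{notation}
Let $h$ be neutral for a necklace, and let $B$ be a block as in Definition~\ref{def:necklace}. Put $t=mh_{a^+}$. Let $q$ be the perturbation of the flux entering $B$, that is, the multiplicity of the previous block times the value of $j$ at its tail. The corresponding quantity for the next block is $q^+=mj_e$.
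\end{notation}

If $B$ is a single species, then~\eqref{eq:j} and neutrality read
\begin{equation}\label{eq:single}
(J_a+b_a)h_a=j_a+b_at,\qquad q=j_a+w_ah_a.
\end{equation}

\begin{lemma}\label{lem:loop}
If $B$ is a loop, there are constants $W\ge0$, $\beta>\gamma\ge0$ and $c_i\ge0$ such that
\begin{equation}\label{eq:loop}
j_e=J_eh_a-\beta t,\qquad q=Wh_a+\gamma t,\qquad h_i=h_a+c_it\quad(i\in B).
\end{equation}
\end{lemma}
\begin{proof}
Put $\delta_i=h_i-h_a$ and $\hat\jmath_i=j_i-J_ih_a$ for $a\le i\le e$, and define $\delta_{e+1}:=t$. Then $(Ah)_i=\delta_{i+1}-\delta_i$ for all $i\in B$, including $i=e$. For $a<i\le e$ we have $J_{i-1}-J_i=w_i$ and $j_{i-1}-j_i=w_ih_i$. Therefore
\[
\delta_a=0,\qquad b_i\delta_{i+1}=(J_i+b_i)\delta_i-\hat\jmath_i\quad(a\le i\le e),\qquad \hat\jmath_i=\hat\jmath_{i-1}-w_i\delta_i\quad(a<i\le e).
\]
These recurrences determine all $\delta_i$ and $\hat\jmath_i$ linearly from $\delta_{a+1}$. If $\delta_{a+1}=1$ then $\hat\jmath_a=-b_a<0$, and by induction all $\hat\jmath_i$ are negative and $\delta_{a+1},\dots,\delta_{e+1}$ are positive.

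So in general $\delta_i=c_it$ and $\hat\jmath_i=-\beta_it$, with $c_i\ge0$ and $\beta_i>0$, and
\[
\gamma:=\sum_{i\in B}w_ic_i=\beta_e-\beta_a .
\]
Take $\beta=\beta_e$ and $W=\sum_{i\in B}w_i$. The reactions of $B$ conserve the total amount of its species, so adding the neutrality equations over $B$ gives $q=\sum_{i\in B}w_ih_i=Wh_a+\gamma t$.
\end{proof}

\begin{lemma}\label{lem:necklace}
A necklace has no nonzero neutral vector.
\end{lemma}
\begin{proof}
Let $h$ be neutral. Call a block \emph{opposed} if $qh_a<0$. We first show that no block is opposed. Suppose that $B$ is opposed, say with $q>0>h_a$. The other case follows by changing the sign of $h$.

If $B$ is a single species, then~\eqref{eq:single} gives $j_a\ge q>0$ and then $t<0$. So the next block is opposed and $|q^+|\ge m|q|$.

If $B$ is a loop, then~\eqref{eq:loop} gives $\gamma t\ge q>0$. Hence $t>0$ and
\[
j_e\le-\beta t<-\gamma t\le-q.
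\]
So the next block is opposed and $|q^+|>|q|$.

Thus all blocks are opposed, and $|q|$ never decreases from a block to the next. It increases strictly at every loop and at every block with $m\ge2$. Going once around the necklace gives a contradiction.

Now suppose that $h_{a^+}>0$ for some block $B$. The next block is not opposed, so $j_e\ge0$. If $B$ is a single species then $h_a>0$ by~\eqref{eq:single}. If $B$ is a loop then $J_eh_a=j_e+\beta t>0$, and $h_a>0$ by~\eqref{eq:flux}. Going backward around the necklace, we find that $h$ is positive at every head. By~\eqref{eq:loop} it is positive everywhere, contrary to Lemma~\ref{lem:max}.

The same argument applies to $-h$. So $h$ vanishes at every head, and $h=0$ by~\eqref{eq:loop}.
\end{proof}

\section{The Main Result}\label{sec:main}
For $v\in\R^n$ and $g=Av$, equation~\eqref{eq:ode} gives
\begin{equation}\label{eq:linear}
v\cdot F_d(x)=\sum_{i\in S}\Big(k_i^+g_i-\sum_{s\to i,\ s\text{ not a fork}}k_s^-g_s-d_iv_i\Big)x_i-\sum_{i\text{ a fork}}k_i^-g_i\,x^{p_i}.
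\end{equation}
The first sum is $v\cdot DF_d(0)x$. The next lemma is known from~\cite{UN}.

\begin{lemma}\label{lem:growth}
Every core has $\lambda(0)>0$.
\end{lemma}
\begin{proof}
The arcs leaving non-forks form no cycle. So we can choose $g>0$, one coordinate at a time, such that every bracket in~\eqref{eq:linear} is positive when $d=0$. Then $v=Gg>0$ and $v^{\top}DF_0(0)>0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a core, with $k^+,k^->0$ and $d\ge0$.
\begin{enumerate}
\item If $\lambda(d)>0$ then~\eqref{eq:ode} has exactly one positive steady state, and it is nondegenerate. No nonzero solution tends to $0$.
\item If $\lambda(d)\le0$ then every solution of~\eqref{eq:ode} tends to $0$. In particular there is no positive steady state.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Lemmas~\ref{lem:structure}, \ref{lem:triad} and~\ref{lem:necklace}, every positive steady state is nondegenerate, for all values of the parameters. We count steady states by switching the degradation off. Let
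\[
\Sigma=\{(\theta,x)\in[0,1]\times\R^n_{>0}\mid F_{\theta d}(x)=0\}.
\]
At $\theta=0$ the equation is $J(x)=0$, that is, $A\log x=(\log(k_i^+/k_i^-))_{i\in S}$. It has a unique solution $x^*$.

We claim that $\Sigma$ is compact. If $(\theta,x)\in\Sigma$ then $J(x)\ge0$ by~\eqref{eq:flux}. This says that $A\log x\le A\log x^*$, so $x\le x^*$ by Lemma~\ref{lem:inverse}. By Remark~\ref{rmk:positive}, it remains to exclude a sequence $(\theta_\nu,x_\nu)\in\Sigma$ with $x_\nu\to0$. Along a subsequence we would have $\theta_\nu\to\theta$ and $x_\nu/|x_\nu|\to\xi\ge0$, with $\xi\neq0$ and $DF_{\theta d}(0)\xi=0$. By the Perron--Frobenius theorem $\lambda(\theta d)=0$. But $\lambda(\theta d)\ge\lambda(d)>0$. This proves the claim.

By nondegeneracy and the implicit function theorem, the projection $\Sigma\to[0,1]$ is a local homeomorphism. Since $\Sigma$ is compact, all fibres have the same finite number of points. The fibre over $0$ has one point, and hence so does the fibre over $1$.

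Finally, let $v>0$ be a left Perron vector of $DF_d(0)$. Then $v\cdot F_d(x)=\lambda(d)\,v\cdot x+O(|x|^2)$, which is positive for small nonzero $x\ge0$. So no nonzero solution tends to $0$.

2. By Lemma~\ref{lem:growth} and continuity, $\lambda(\theta d)=0$ for some $\theta\in(0,1]$. Let $v>0$ be a left Perron vector of $DF_{\theta d}(0)$, and let $g=Av\neq0$. By~\eqref{eq:linear},
\[
k_i^+g_i=\theta d_iv_i+\sum_{s\to i,\ s\text{ not a fork}}k_s^-g_s\qquad(i\in S).
\]
Induction along the arcs leaving non-forks shows that $g\ge0$. Also, if $g$ is positive at a non-fork then it is positive at its successor. So $g$ is positive at some fork. Hence
\[
v\cdot F_d(x)=-(1-\theta)\sum_{i\in S}d_iv_ix_i-\sum_{i\text{ a fork}}k_i^-g_i\,x^{p_i}
\]
is nonpositive on $\R^n_{\ge0}$ and negative on $\R^n_{>0}$. So every solution is bounded, and $v\cdot x$ is constant on its omega-limit set. That set is invariant, so by Remark~\ref{rmk:positive} it equals $\{0\}$.
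\end{proof}

\section{Cascades}\label{sec:cascades}
We turn to oscillations. A necklace is \emph{bimolecular} iff all its multiplicities equal $1$. The idea is to make each species much more dilute than the one before it, so that it follows its predecessor without disturbing it. One loop, turning over very quickly, restores the concentration at the end. In the other loops the reversible fork performs a division.

\begin{definition}
A \emph{stable limit cycle} is a periodic orbit whose nontrivial Floquet multipliers lie in the open unit disc. An \emph{unstable steady state} is a nondegenerate steady state at which the Jacobian has an eigenvalue with positive real part. When the variables are concentrations, we require both to lie in the positive orthant.
\end{definition}

\begin{remark}\label{rmk:persist}
We use two standard facts. First, stable limit cycles and unstable steady states persist under $C^1$-small changes of the vector field. Second, consider a smooth system
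\[
\dot\xi=\phi(\xi,\zeta,\sigma),\qquad\sigma\dot\zeta=\psi(\xi,\zeta,\sigma).
\]
Suppose that $\psi(\xi,\zeta_0(\xi),0)=0$, and that all eigenvalues of $D_\zeta\psi$ at these points have negative real part. Then each stable limit cycle or unstable steady state of the \emph{reduced system} $\dot\xi=\phi(\xi,\zeta_0(\xi),0)$ gives a nearby one of the full system for all small $\sigma>0$. This is a consequence of Fenichel's theorem~\cite{Fenichel}.
\end{remark}

\begin{definition}[Cascade]
In a bimolecular necklace, declare each loop \emph{active} or \emph{passive}, with at least one passive. From each passive loop delete all species except the head. Number the remaining species $1,\dots,L$ in cyclic order, so that $L$ is the head of a passive loop. Call $i$ a \emph{quotient species} iff $i-1$ is the tail of an active loop, and write $a(i)$ for the head of that loop. For $r_i>0$ and $d_i\ge0$, the \emph{cascade} is the following system, where $x_0:=x_L$:
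\begin{equation}\label{eq:cascade}
\dot x_i=\begin{cases}
r_i\,(x_{i-1}-x_{a(i)}x_i)-d_ix_i&\text{if $i$ is a quotient species,}\\
r_i\,x_{i-1}-d_ix_i&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:realize}
Suppose that a cascade has $K$ stable limit cycles (respectively, an unstable steady state). Then so does the mass-action system of its necklace, for a nonempty open set of positive $k^+,k^-,d$. If all $d_i$ in the cascade equal $1$, there is such a system in which all degradation rates equal $1$.
\end{lemma}
\begin{proof}
We allow some rate constants to be zero until the last step.

\emph{Step 1.} Keep only the species $1,\dots,L$, with degradation rates $d_i$. Replace each passive loop by one catalytic reaction $X_{i-1}\to X_{i-1}+X_i$, where $i-1$ is its head. Let $\eta>0$, and choose the constants as follows.
\begin{itemize}
\item For $i\ge2$, the forward reaction of species $i-1$ has constant $\eta r_i$.
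\item The reaction $X_L\to X_L+X_1$ has constant $\eta^{1-L}r_1$.
\item For a quotient species $i$, the backward reaction $X_{a(i)}+X_i\to X_{i-1}$ has constant $\eta^{-a(i)}r_i$.
\item All other backward constants are zero.
\end{itemize}
Write the concentration of species $i$ as $y_i=\eta^ix_i$. The net flux of the reaction leading to species $i$ is $\eta^i$ times the term of~\eqref{eq:cascade} that contains $r_i$. So it contributes exactly that term to $\dot x_i$. For $i=1$ it changes no other species. For $i\ge2$ it changes only species with smaller index, and contributes $O(\eta)$ to their equations. So the system in $x$ is an $O(\eta)$ perturbation of~\eqref{eq:cascade}, in $C^1$ on compact sets. Fix $\eta$ small enough for Remark~\ref{rmk:persist} to apply.

\emph{Step 2.} We restore the passive loops. Consider one with head $a$ and $\ell\ge1$ further species, and let $\kappa$ be the constant of the catalytic reaction that replaced it. Give the reaction of the head the forward constant $\kappa$. Give the other reactions of the loop the forward constant $1/\sigma$. Set its backward constants to zero, and give the restored species degradation rate $1$.

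Write their concentrations as $\sigma\kappa\zeta_1,\dots,\sigma\kappa\zeta_\ell$, and use $T_a=y_a+\sigma\kappa\sum_s\zeta_s$ as a variable in place of $y_a$. With $\zeta_0:=y_a$, we have
\[
\sigma\dot\zeta_s=\zeta_{s-1}-\zeta_s-\sigma\zeta_s\qquad(1\le s\le\ell),
\]
and the loop produces the next head at rate $\kappa\zeta_\ell$. The reactions of the loop cancel in $\dot T_a$, and the degradation of the restored species contributes $O(\sigma)$. We do this for all passive loops at once. At $\sigma=0$ the fast equations have the attracting solution $\zeta_s=T_a=y_a$, and the reduced system is the system of Step~1. Fix $\sigma$ small enough for Remark~\ref{rmk:persist} to apply.

\emph{Step 3.} We now have the reactions of the necklace, with some constants equal to zero. The conclusion survives all sufficiently small changes of the constants. In particular we may make the vanishing ones positive and leave the others unchanged.
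\end{proof}

\begin{lemma}\label{lem:reduce}
Consider a bimolecular necklace with at least three loops, one of which has at least $N+1$ species. Suppose that, for some positive $\tau,r,r_1,\dots,r_N$, the system
\begin{equation}\label{eq:reduced}
\tau\dot u=u\Big(\frac{z_N}{c}-1\Big),\quad \dot c=r(u-c),\quad \dot z_1=r_1\Big(\frac cu-z_1\Big),\quad \dot z_i=r_i(z_{i-1}-z_i)\ \ (2\le i\le N)
\end{equation}
has $K$ stable limit cycles. Then so does the mass-action system of the necklace, for a nonempty open set of positive $k^+,k^-,d$.
\end{lemma}
\begin{proof}
Make the long loop and the loop before it active, and make all other loops passive. Let $u$ and $c$ be the first two species of the first active loop. Let $z_1,\dots,z_N$ be the $N$ species that follow the head of the long loop. None of these is a quotient species, since the loop before $u$ is passive.

For these species, set both constants in~\eqref{eq:cascade} equal to $1/\tau,r,r_1,\dots,r_N$ respectively. For each remaining species $i$, take the equation $\sigma\dot x_i=x_{i-1}-x_{a(i)}x_i$ if it is a quotient species, and $\sigma\dot x_i=x_{i-1}-x_i$ otherwise.

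List the species in cyclic order starting from $u$. Then the Jacobian of the fast equations is triangular with negative diagonal. At $\sigma=0$, a fast species copies its predecessor, after division by $x_{a(i)}$ if it is a quotient species. So the head of the long loop equals $c/u$, and the predecessor of $u$ equals $z_N/(c/u)$. The reduced system is therefore~\eqref{eq:reduced}. Apply Remark~\ref{rmk:persist} and Lemma~\ref{lem:realize}.
\end{proof}

\section{Oscillation}\label{sec:osc}
We write $\langle\cdot\rangle$ for the time average over a periodic orbit. We use the following form of the averaging theorem of Pontryagin and Rodygin~\cite{PR}.

\begin{lemma}\label{lem:average}
Consider a smooth system $\dot\xi=\phi(\xi,z,\epsilon)$, $\dot z=\epsilon\psi(\xi,z,\epsilon)$ with $z$ scalar. Suppose that for $\epsilon=0$ and $z$ near $z_0$ the first equation has a stable limit cycle $\Gamma_z$ that depends smoothly on $z$. Let $\bar\psi(z)=\langle\psi(\cdot,z,0)\rangle$ on $\Gamma_z$, and suppose that $\bar\psi(z_0)=0$ and $\bar\psi'(z_0)<0$.

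Then the system has a stable limit cycle for all small $\epsilon>0$. This cycle depends smoothly on $\epsilon$ and on any further parameters, up to and including $\epsilon=0$, where it equals $\Gamma_{z_0}\times\{z_0\}$.
\end{lemma}
\begin{proof}
The return map to a cross-section has the form $(\xi,z)\mapsto(\Pi(\xi,z,\epsilon),\,z+\epsilon\Theta(\xi,z,\epsilon))$, with $\Pi$ and $\Theta$ smooth. The equation $\xi=\Pi$ has a smooth solution $\xi(z,\epsilon)$. Put $\tilde\Theta(z,\epsilon)=\Theta(\xi(z,\epsilon),z,\epsilon)$. Then $\tilde\Theta(z,0)$ is $\bar\psi(z)$ times the period of $\Gamma_z$. So the implicit function theorem gives a smooth family of fixed points.

All their multipliers but one are close to the nontrivial multipliers of $\Gamma_{z_0}$. The remaining one is real and close to $1$. It is less than $1$, because the product of $1-\mu$ over all multipliers $\mu$ equals $-\epsilon\det(I-D_\xi\Pi)\,\partial_z\tilde\Theta>0$.
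\end{proof}

\begin{theorem}\label{thm:one}
Every bimolecular necklace with at least three loops, one of which has at least three species, has a stable limit cycle for a nonempty open set of positive $k^+,k^-,d$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce} it is enough to treat~\eqref{eq:reduced} with $N=2$. Take $r_1=r_2=1$ and $\tau=1/\alpha$. In the variables $q=1/u$, $\zeta_i=z_i/c$ and $c$, the system is
\[
\dot q=\alpha q(1-\zeta_2),\quad \dot\zeta_1=q-\zeta_1+O(r),\quad\dot\zeta_2=\zeta_1-\zeta_2+O(r),\quad \dot c=r\,(1/q-c).
\]
At $r=0$ the first three equations do not involve $c$. They form the logistic equation with a gamma-distributed delay, whose Hopf bifurcation is classical~\cite{MacDonald}. We check its direction.

With $y=\log q$ and $D=d/dt$, these equations are equivalent to
\[
\chi(D)y=-\alpha(e^y-1-y),\qquad\chi(s)=s(s+1)^2+\alpha .
\]
At $\alpha=2$ we have $\chi(s)=(s^2+1)(s+2)$, $\chi'(\mathrm i)=-2+4\mathrm i$ and $\chi(2\mathrm i)=-6-6\mathrm i$. The root $\mathrm i$ moves with velocity $ds/d\alpha=-1/\chi'(\mathrm i)=(1+2\mathrm i)/10$.

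At $\alpha=2$ the nonlinearity is $-y^2-y^3/3+O(y^4)$. For the leading term $y=ae^{\mathrm it}+\bar ae^{-\mathrm it}$, the second-order correction has constant term $y_0$ and coefficient $y_2$ at $e^{2\mathrm it}$, where
\[
y_0=-\frac{2|a|^2}{\chi(0)}=-|a|^2,\qquad y_2=-\frac{a^2}{\chi(2\mathrm i)}=\frac{1-\mathrm i}{12}\,a^2 .
\]
The resonant cubic term is $-(2ay_0+2\bar ay_2+|a|^2a)=\frac{5+\mathrm i}{6}|a|^2a$. So the cubic coefficient of the normal form is
\[
\frac{5+\mathrm i}{6\chi'(\mathrm i)}=-\frac{3+11\mathrm i}{60}.
\]
Its real part is negative, and the third eigenvalue is $-2$. By the Hopf theorem~\cite{Kuznetsov}, there is a stable limit cycle for $\alpha$ slightly larger than $2$.

Fix such an $\alpha$. The average of $1/q-c$ over this cycle is $\langle1/q\rangle-c$, which has a positive zero with derivative $-1$. Apply Lemma~\ref{lem:average} with $\epsilon=r$.
\end{proof}

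To obtain several cycles we use a different limit of~\eqref{eq:reduced}. In it a conservative oscillator is driven weakly by its own past. Whether it gains or loses energy depends on how many of its periods fit into the delay.

\begin{theorem}\label{thm:many}
For every $K$ there is an $N$ with the following property. Every bimolecular necklace with at least three loops, one of which has more than $N$ species, has at least $K$ stable limit cycles for a nonempty open set of positive $k^+,k^-,d$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce} it is enough to treat~\eqref{eq:reduced}. Let $N=M+1$, and take
\[
r=\tau=\epsilon,\qquad r_N=\epsilon\beta,\qquad r_1=\dots=r_M=M/\Delta .
\]
We shall choose $\Delta$, $M$, $\beta$ and $\epsilon$ in this order. Put $z=z_N$, $y=\log(c/u)$ and $v=\epsilon^{-1}\log(z/c)$. With $z_0:=e^y$, the system becomes
\begin{equation}\label{eq:toda}
\begin{aligned}
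\dot y&=-\frac{e^{\epsilon v}-1}{\epsilon}+\epsilon(e^{-y}-1),&\qquad \dot z_i&=\frac M\Delta(z_{i-1}-z_i)\quad(1\le i\le M),\\
\dot v&=1-e^{-y}+\beta\Big(\frac{z_M}{z}-1\Big),&\dot z&=\epsilon\beta\,(z_M-z).
\end{aligned}
\end{equation}
The right-hand sides are smooth at $\epsilon=0$. There $z$ is constant and $\dot y=-v$, and the energy $E=v^2/2+e^{-y}+y-1$ satisfies
\begin{equation}\label{eq:energy}
\dot E=\beta v\,(z_M/z-1).
\end{equation}

\emph{Choice of $\Delta$.} For $\epsilon=\beta=0$, each level $E>0$ is a periodic orbit $(y_E,v_E)$ whose period $T(E)$ is a smooth function of $E$. While $y\ge0$, the variable $v$ rises from $-\sqrt{2E}$ to $\sqrt{2E}$ with $\dot v\le1$. So $T(E)\ge2\sqrt{2E}$, and hence $T'>0$ on some compact interval $\mathcal I\subset(0,\infty)$ with nonempty interior. Define
\[
\Psi(s,E)=\big\langle v_E(t)\,e^{y_E(t-s)}\big\rangle .
\]
This function is smooth, and is periodic in $s$ with period $T(E)$. Since $v_E=-\dot y_E$,
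\[
\Psi(0,E)=0,\qquad\partial_s\Psi(0,E)=\langle v_E^2\,e^{y_E}\rangle>0 .
\]
Let $\nu$ be a positive integer. Differentiating the identity $\Psi(\nu T(E),E)=0$ gives
\[
(\partial_E\Psi)(\nu T(E),E)=-\nu\,T'(E)\,\partial_s\Psi(0,E)<0\qquad(E\in\mathcal I).
\]
Fix $\Delta$ so large that $\Delta/T(E)$ takes $K$ different integer values in the interior of $\mathcal I$. Then $\Psi(\Delta,\cdot)$ has $K$ zeros there with negative derivative.

\emph{Choice of $M$.} The linear equations for $z_1,\dots,z_M$, driven by $e^{y_E}$, have a unique periodic solution, and it attracts exponentially. On this solution $z_M(t)=\mathbb E\,e^{y_E(t-\Delta_M)}$, where $\Delta_M$ is a gamma-distributed random variable with mean $\Delta$ and variance $\Delta^2/M$. Hence
\[
\Psi_M(E):=\langle v_E\,z_M\rangle=\mathbb E\,\Psi(\Delta_M,E).
\]
On $[0,\infty)\times\mathcal I$, the function $\Psi$ is bounded and $\partial_E\Psi=O(1+s)$. So $\Psi_M\to\Psi(\Delta,\cdot)$ in $C^1(\mathcal I)$ as $M\to\infty$. Fix $M$ such that $\Psi_M$ has distinct zeros $E_1,\dots,E_K$ with negative derivative.

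\emph{Choice of $\beta$.} Keep $\epsilon=0$ and regard $z>0$ as a parameter. Use $E$ and the phase along the orbits $(y_E,v_E)$ as coordinates in the $(y,v)$ plane. We apply Lemma~\ref{lem:average} with small parameter $\beta$, with slow variable $E$, and with the phase and $z_1,\dots,z_M$ as fast variables. By~\eqref{eq:energy} and $\langle v_E\rangle=0$, the averaged function is $\Psi_M(E)/z$.

Fix $l\in\{1,\dots,K\}$ and put $m_l=\langle e^{y_{E_l}}\rangle$. For $z$ near $m_l$ and small $\beta>0$, the lemma gives a stable limit cycle with energy near $E_l$. Let $\mu_l(\beta,z)$ be the average of $z_M$ over it. This function is smooth up to $\beta=0$, and $\mu_l(0,z)=m_l$ for all such $z$. So for small $\beta$, the function $z\mapsto\mu_l(\beta,z)-z$ has a zero near $m_l$ with negative derivative. Fix $\beta>0$ for which this holds for all $l$, and for which the $K$ cycles have disjoint ranges of energy.

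\emph{Choice of $\epsilon$.} Apply Lemma~\ref{lem:average} to~\eqref{eq:toda} once for each $l$, now with small parameter $\epsilon$ and slow variable $z$. The averaged function is $\beta(\mu_l(\beta,z)-z)$. For small $\epsilon>0$ we obtain $K$ distinct stable limit cycles. On them $z$, $c=ze^{-\epsilon v}$, $u=ce^{-y}$ and $z_1,\dots,z_M$ are positive.
\end{proof}

Both constructions use widely separated degradation rates. In a flow reactor these rates are all equal, and the steady state can still be unstable.

\begin{theorem}\label{thm:chemostat}
Consider the bimolecular necklace formed by a loop of twelve species, ten single species, and a loop of two species, in this order. Let all degradation rates equal $1$. There are positive $k^+,k^-$ for which the unique positive steady state is unstable. For these constants, almost every solution is bounded and does not converge.
\end{theorem}
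\begin{proof}
Make the long loop active and the short loop passive. The cascade has species $1,\dots,23$, and its only quotient species is $13$, with $a(13)=1$. Take all $d_i=1$. Take $r_{13}=1/\sigma$ and all other $r_i=1$. The reduced system as $\sigma\to0$ is
\[
x_{13}=x_{12}/x_1,\qquad\dot x_i=x_{i-1}-x_i\quad(i\ne13).
\]
It has the steady state $(1,\dots,1)$. An eigenvector $h$ with eigenvalue $\mu-1$ satisfies $\mu h_i=h_{i-1}$ for $i\neq13$, and $h_{13}=h_{12}-h_1$. Eliminating $h$ gives the characteristic equation
\[
\mu^{22}+\mu^{11}-1=0.
\]
Since $\mu=1$ is not a root, the steady state is nondegenerate. With $\varphi=(1+\sqrt5)/2$, one root is $\mu=\varphi^{1/11}e^{\mathrm i\pi/11}$, and
\[
\operatorname{Re}\mu>\Big(1+\frac{0.48}{11}\Big)\Big(1-\frac{\pi^2}{242}\Big)>1.0436\cdot0.9592>1 .
\]
So this steady state is unstable. By Remark~\ref{rmk:persist} and Lemma~\ref{lem:realize}, the necklace has an unstable steady state.

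By Theorem~\ref{thm:main}, it is the only positive steady state and no nonzero solution tends to $0$. By the centre-stable manifold theorem, the initial conditions whose solutions converge to it form a null set.

For boundedness, let $x^*$ be the positive solution of $J(x)=0$. Each product $J_i(x)\,(A\log(x/x^*))_i$ is nonpositive. So along positive solutions, the derivative of the proper function $\sum_ix_i(\log(x_i/x_i^*)-1)$ is at most $-\sum_ix_i\log(x_i/x_i^*)$. This is negative for large $|x|$.
\end{proof}

\begin{remark}
We have not determined exactly which cores can oscillate. Our constructions say nothing about triads, or about necklaces whose loops all have two species. We also do not know whether a single core can be chaotic.
\end{remark}

\section{Related Work}\label{sec:related}
Cores and their five types were introduced by Blokhuis, Lacoste and Nghe~\cite{BLN}. Their dynamics has been approached in several ways.

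\begin{itemize}
\item \emph{Growth from low concentrations.} Unterberger and Nghe~\cite{UN} showed that in the diluted regime, stoichiometric autocatalysis implies a positive growth rate when degradation is slow. Johnston and Jarne Cupons~\cite{JJ} compute such thresholds with next-generation matrices. These results concern the linearization at a boundary steady state.

\item \emph{Positive steady states.} The closest work to ours is that of Nandan, Nghe and Unterberger~\cite{NNU}. The uniqueness statement in Theorem~\ref{thm:main} is theirs for Types~I, III, IV and~V, and for Type~II with at most two loops. Uniqueness has also been proved for one particular ring with a feed, which models the Krebs cycle~\cite{Krebs}. Our new ingredient for general Type~II cores is the growth of the perturbed flux in Lemma~\ref{lem:necklace}. Passing from nondegeneracy to uniqueness by a homotopy is a standard method~\cite{CHW}.

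\item \emph{Instability.} Vassena and Stadler~\cite{VS} showed that a network containing a core admits an unstable steady state under parameter-rich kinetics. That class excludes mass action. Under mass action, Theorem~\ref{thm:main} shows that the positive steady state of an isolated core never has a zero eigenvalue. It can therefore lose stability only through a complex pair.
\end{itemize}

Multiple attractors and oscillations are familiar in networks that couple several replicators. Frank's model~\cite{Frank} obtains two competing states from two replicators that destroy each other. The hypercycle oscillates when it has at least five members~\cite{HMS}. Erban and Kang~\cite{EK} designed mass-action systems with arbitrarily many stable limit cycles. In Theorem~\ref{thm:many} the reactions are not designed for this purpose, since the network is required to be a single core.

The perturbation arguments of Section~\ref{sec:cascades} are in the tradition of Banaji's inheritance theorems~\cite{Banaji}, which lift limit cycles from a network to its enlargements. Representing a gamma-distributed delay by a chain of linear reactions is the linear chain trick~\cite{MacDonald}.

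\end{document}
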